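\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\Hm{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\sfd{\mathsf{d}}
\def\RCD{\mathrm{RCD}}
\def\Ric{\mathrm{Ric}}
\def\Per{\mathrm{Per}}
\def\eps{\varepsilon}
\def\fI{f_{\mathrm{I}}}
\def\fII{f_{\mathrm{II}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Non-rectifiable singular strata of perimeter minimizers in non-collapsed Ricci limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
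\maketitle

\begin{abstract}
We show that the singular strata of a perimeter minimizing set in a non-collapsed $\RCD(0,N)$ space need not be rectifiable. In every sufficiently large dimension we construct a non-collapsed limit of manifolds with nonnegative Ricci curvature, and a limit of area minimizing boundaries in it, whose lowest stratum $\cS_0$ contains a Cantor set.\\
It follows that, for every $k$, the $k$-th stratum can fail to have $\sigma$-finite $k$-dimensional measure, and that the sharp volume bounds for the quantitative strata fail. Thus the rectifiability theorems of Naber--Valtorta and of Cheeger--Jiang--Naber do not extend to the setting that combines them.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove that, under a lower bound on the Ricci curvature, the singular strata of perimeter minimizing sets need not be rectifiable. This happens already for limits of area minimizing boundaries in smooth manifolds with nonnegative Ricci curvature and Euclidean volume growth.

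We first recall the setting. We then state the results and describe the construction.
\medskip

An $\RCD(K,N)$ space is an infinitesimally Hilbertian metric measure space with Ricci curvature at least $K$ and dimension at most $N$ in the synthetic sense. It is \emph{non-collapsed} if its reference measure is $\Hm^N$ \cite{DPG}. The main examples are the non-collapsed Ricci limit spaces of Cheeger and Colding \cite{CC}. A set $E$ of locally finite perimeter in such a space is a \emph{global perimeter minimizer} if $\Per(E;\Omega)\le\Per(G;\Omega)$ whenever $\Omega$ is bounded and open and $E\triangle G\Subset\Omega$.

The regularity theory of these sets was initiated by Mondino and Semola \cite{MS} and, for limits of area minimizing hypersurfaces, by Ding \cite{Ding}. In the absence of ambient boundary, the singular set has Hausdorff dimension at most $N-3$. For limits with two-sided Ricci bounds, Cucinotta and Fiorani \cite{CF} improved this to $N-5$.

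\subsection{Rectifiability of the singular strata}

We say that a pointed space $(Y,y)$ with a distinguished subset $F$ \emph{splits off} $\R^k$ if it is isometric to a product $(Y'\times\R^k,(y',0))$ in such a way that $F$ corresponds to a set $G\times\R^k$.

\begin{definition}[Singular strata]
Let $E$ be a perimeter minimizer in an $\RCD(K,N)$ space $(X,\sfd,\Hm^N)$. The stratum $\cS^E_k$ consists of the points $x\in\partial E$ such that no tangent to $(X,\sfd,\Hm^N,x,E)$ splits off $\R^{k+1}$.
\end{definition}

Fiorani, Mondino and Semola \cite{FMS} proved a monotonicity formula for minimizers in $\RCD(0,N)$ cones and deduced that
\begin{equation}\label{eq:FMS}
\dim_{\Hm}\cS^E_k\le k\qquad\text{for }0\le k\le N-3\,.
\end{equation}
Here singularities may come from the hypersurface or from the ambient space. When only one of these sources is present, much more than \eqref{eq:FMS} is known:
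\begin{itemize}
\item the $k$-th stratum of an area minimizing hypersurface in a smooth manifold is countably $k$-rectifiable, by Naber and Valtorta \cite{NV};
\item the $k$-th stratum of a non-collapsed Ricci limit space is countably $k$-rectifiable, by Cheeger, Jiang and Naber \cite{CJN}.
\end{itemize}
In both cases, the $r$-neighbourhoods of the quantitative strata of Cheeger and Naber \cite{ChN} have volume $O(r^{N-k})$, locally. For $k=0$ rectifiability means countability, which is one of the most elementary consequences of a monotonicity formula.

It is natural to expect the same conclusions when both sources of singularities are present. Our main result shows that even the countability of $\cS_0^E$ is lost. Set $N_0:=10^4+4$.

\begin{theorem}[An uncountable lowest stratum]\label{thm:main}
For every integer $N\ge N_0$ there are an $\RCD(0,N)$ space $(X,\sfd,\Hm^N)$, a global perimeter minimizer $E\subset X$ and a Cantor set $\cK\subset\partial E$ with the following properties.
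\begin{enumerate}[(i)]
\item $X$ is the pointed Gromov--Hausdorff limit of complete smooth $N$-manifolds $M_j$ with $\Ric\ge0$, all of whose balls satisfy $\mathrm{vol}(B_r)\ge cr^N$ with $c>0$ independent of $j$. In each bounded region, $E$ is an $L^1$ limit of sets which minimize the perimeter in the corresponding regions of $M_j$.
\item Outside a curve containing $\cK$, the space $X$ is a manifold with a $C^{1,1}$ Riemannian metric and $\partial E$ is a smooth hypersurface.
\item If $x_i\in\cK$ and $r_i\downarrow0$, then no limit of $(X,\sfd/r_i,\Hm^N,x_i,E)$ splits off a line. In particular, $\cK\subset\cS_0^E$.
\end{enumerate}
\end{theorem}

The same example gives a statement about every stratum. The quantitative strata $\cS^E_{k,\eta}$ are recalled in Section \ref{sec:tangents}.

\begin{theorem}[Failure of rectifiability]\label{thm:strata}
Let $k\ge0$ and $N\ge N_0+k$. There is a global perimeter minimizer $E$ in an $\RCD(0,N)$ space $(X,\sfd,\Hm^N)$, satisfying (i) above, such that:
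\begin{enumerate}[(a)]
\item $\cS^E_k$ is not $\sigma$-finite with respect to $\Hm^k$, and hence is not countably $k$-rectifiable;
\item for some $\eta>0$ and some ball $B\subset X$,
\[
\lim_{r\to0}\ r^{k-N}\,\Hm^N\big(B_r(\cS^E_{k,\eta}\cap B)\big)=\infty\,.
\]
\end{enumerate}
\end{theorem}

So \eqref{eq:FMS} cannot be upgraded to any bound on $k$-dimensional measure. For the one-phase free boundary problem in Ricci limit spaces, Bellati and Wang \cite{BW} recently proved volume bounds of order $r^{N-k-\alpha}$ for every $\alpha>0$. Part (b) shows that, for the perimeter, some loss of this kind is unavoidable.

The theorems concern the individual strata. In Theorem \ref{thm:main} the full singular set is the curve in (ii), and we make no claim about strata of small codimension. We have not tried to optimize $N_0$.
\smallskip

\textbf{Open question:} are the strata $\cS^E_k$ rectifiable when $X$ is an Alexandrov space with curvature bounded below?

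\subsection{Strategy of the proof and related constructions}

The space $X$ is a small perturbation of $\R\times C(S^2\times S^m)$, where both spheres have a small radius. The boundary of $E$ is a graph over $\R\times C(S^1\times S^m)$, obtained by rotating a great circle of $S^2$ about one of its diameters by a small angle $\eps u$. Let $t$ be the coordinate on $\R$ and $r$ the distance from the axis. To leading order, the minimal surface equation is
\[
r^2(u_{tt}+u_{rr})+(m+3)\,r\,u_r=V'(u)\,,
\]
an equation of Allen--Cahn type on the hyperbolic half-plane. The potential $V$ encodes the metric of the cross-section, and we are free to prescribe it. Its wells correspond to cylindrical minimizing cones. The points of the axis at which $u$ jumps from one well to the next, which we call \emph{fronts}, belong to $\cS^E_0$.

The condition $\Ric\ge0$ allows $V$ to vary at a speed which is square integrable, but not integrable, in $\log r$. We can therefore run through a fixed loop of potentials infinitely many times. In the first half of the loop a new well is created, and a front splits into two fronts of half the height. In the second half each of them is stretched back to the original height. The iteration produces a Cantor set. The main analytic difficulty is to show that the fronts stay steep at \emph{every} intermediate scale, since a single sequence of bad scales would give a cylindrical tangent.
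\medskip

Varying the cross-section slowly with a fixed volume form is an idea of Colding and Naber \cite{CoN1,CoN2}, who used it to produce non-unique tangent cones. The recent preprint \cite{Mixed} constructs large sets of points at which \emph{some} tangent cone of the ambient space has no splitting; in our example \emph{all} tangents to the pair $(X,E)$ must fail to split. We prove minimality with a sub-calibration in the sense of De Philippis and Paolini \cite{DPP}, inspired by Lawlor's criterion \cite{Lawlor}. For minimizing hyperplanes in cones over small spheres, see \cite{Morgan,DJX}.

We also correct approximate solutions by changing the ambient metric, as in the constructions of Simon \cite{Simon} (see also \cite{Liu}) and of Halavati and Spolaor \cite{HS}. Those examples have complicated singular sets, but their ambient metrics are smooth, so their strata are rectifiable by \cite{NV}.

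\section{Preliminaries}

\subsection{Tangents to sets of finite perimeter}\label{sec:tangents}

Quintuples $(X,\sfd,\Hm^N,x,E)$ converge if the spaces converge in the pointed measured Gromov--Hausdorff sense and the sets converge in $L^1_{\rm loc}$. This convergence is induced by a distance $\mathcal D$, see \cite[Lemma A.4]{ABS}. Tangents at $x$ are the limits of $(X,\sfd/r_i,\Hm^N,x,E)$ with $r_i\downarrow0$.

The quantitative stratum $\cS^E_{k,\eta}$ is the set of $x\in\partial E$ such that, for every $r\in(0,\eta)$, the quintuple $(X,\sfd/r,\Hm^N,x,E)$ has distance at least $\eta$ from all quintuples that split off $\R^{k+1}$. The property of splitting off $\R^{k+1}$ passes to limits.

We will use that a non-collapsed limit of complete $N$-manifolds with $\Ric\ge0$, endowed with $\Hm^N$, is an $\RCD(0,N)$ space \cite{CC,DPG}.

\subsection{A model operator}

Throughout the paper we fix an integer $m\ge10^4$ and set
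\[
\mu:=8m\,,\qquad \rho:=(40m)^{-1/2}\,.
\]
We also fix a smooth non-decreasing function $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let
\[
\M:=\{(t,r):t\in\R,\ r>0\}\times S^3\,,\qquad g_\M:=r^{-2}(dt^2+dr^2)+\rho^2g_{S^3}\,.
\]
All derivatives and $C^k$ norms on $\M$ refer to $g_\M$. The maps $(t,r)\mapsto(x+\lambda t,\lambda r)$ are isometries, and they preserve the operator
\[
L_0:=r^2(\partial_t^2+\partial_r^2)+(m+3)\,r\partial_r+\rho^{-2}\Delta_{S^3}\,.
\]
Let $\omega\in[0,\pi]$ be the distance from a pole of the unit sphere $S^3$, and put $\omega_0:=\pi/2$. A function on $\M$ is \emph{zonal} if it depends only on $(t,r,\omega)$. A smooth zonal function can also be viewed as a smooth rotationally symmetric function on $\R\times(0,\infty)\times S^2$, with comparable $C^k$ norms.

An operator $L=A^{ij}\nabla_i\nabla_j+B^i\nabla_i$ with continuous coefficients is \emph{$\eta$-close} to $L_0$ if its coefficients differ from those of $L_0$ by at most $\eta$. It is \emph{admissible} if it is $\eta_0$-close, where $\eta_0=\eta_0(m)$ is a small constant. Consider equations $Lw=qw+\varphi$ with $L$ admissible and $|q|\le\mu+1$. For these we use the $W^{2,p}$ and Schauder estimates and, when $\varphi=0$, the Harnack inequality and the strong maximum principle \cite[Chapters 3, 6, 9]{GT}. By homogeneity, the constants do not depend on the base point.

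\begin{lemma}[Maximum principle]\label{lem:MP}
Let $L$ be admissible, let $\Omega\subset\M$ be open and let $w\in C^2(\Omega)\cap C(\overline\Omega)$. Assume that $w\le0$ on $\partial\Omega$, that $Lw\ge-(\mu+1)w$ on $\{w>0\}$, and that $r^{10}w$ is bounded above. Then $w\le0$.
\end{lemma}

\begin{proof}
The function $W=r^{-10}$ satisfies $L_0W=-10(m-8)W$, so $LW\le-(\mu+2)W$. The quotient $y=w/W$ is bounded above and satisfies $Ly+2A(\nabla\log W,\nabla y)\ge y$ on $\{y>0\}$. Let $P$ be a proper positive function on $\M$ with bounded first and second derivatives. At a positive maximum of $y-\lambda P$ we get $y\le C\lambda$. Now let $\lambda\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $f$ be smooth with $|f'|\le\mu$. Every bounded solution of $L_0u=f(u)$ on $\M$ is independent of the $S^3$ variable.
\end{lemma}

\begin{proof}
Let $u^*$ be the composition of $u$ with a reflection of $S^3$. Then $w=u-u^*$ solves $L_0w=qw$ with $|q|\le\mu$, and it vanishes on the mirror. On a hemisphere bounded by the mirror let $W=\cos(\alpha/2)$, where $\alpha$ is the distance from the centre. Then $\Delta_{S^3}W\le-W/4$, so $L_0W\le-10mW\le-(\mu+2)W$. The proof of Lemma \ref{lem:MP}, applied to $\pm w$ with this $W$, gives $w=0$.
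\end{proof}

\section{Perimeter minimizers from a scalar equation}\label{sec:geom}

In this section we reduce the geometric problem to the construction of a solution of one equation on $\M$. Put
\[
s:=\log(1/r)\,,\qquad \nu(r):=(400+s^2)^{-3/8}\,.
\]
We will use that $\nu^2$ is integrable in $s$, while $1/s=o(\nu)$ as $r\to0$.

\begin{definition}[Slow potential]
A \emph{slow potential} is a smooth function $V(p,z)$ on $\M\times\R$, zonal in $p$ and vanishing for $|z|\ge4$, such that
\begin{equation}\label{eq:slow}
|V|,\ |V'|,\ |V''|\le\mu+1\,,\qquad |\nabla V|+|\nabla V'|+|\nabla^2V|\le\nu\,.
\end{equation}
Here primes denote derivatives in $z$, and $\nabla$ acts on $p$.
\end{definition}

Let $\eps>0$ be small. In what follows, constants $C$ never depend on $\eps$. Define
\[
\sigma:=\eps\nu^2\,,\qquad h(r):=\exp\Big(-\int_0^r\sigma(r')\,\frac{dr'}{r'}\Big)\,,\qquad \beta:=\eps^2\rho^2\sin^2\omega\,.
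\]
Note that $1-C\eps\le h\le1$ and that $h(r)\to1$ as $r\to0$. Write $g_{S^2}=d\omega^2+\sin^2\omega\,d\theta^2$. Given a slow potential $V$, set
\[
\psi:=\beta\,V(t,r,\omega,\theta/\eps)\qquad\text{for }|\theta|\le\pi/2\,,
\]
and extend $\psi$ to be $\pi$-periodic in $\theta$. On $\R\times(0,\infty)\times S^2\times S^m$ consider the metric
\begin{equation}\label{eq:metric}
g:=h^2dt^2+dr^2+\rho^2r^2\big(e^{-2\psi}g_{S^2}+h^2e^{4\psi/m}g_{S^m}\big)\,.
\end{equation}
Its volume form does not depend on $\psi$. It is smooth away from the poles of $S^2$, and $C^{1,1}$ across them by \eqref{eq:psi} below. Let $X$ be its completion. Since $g$ is uniformly equivalent to the metric of $\R\times C(S^2\times S^m)$, the completion adds a copy of $\R$, which we call the \emph{axis}.

Given a smooth zonal function $u$ with $|u|\le3$, define
\begin{equation}\label{eq:E}
\phi:=\rho\sin\omega\,\sin(\theta-\eps u)\,,\qquad E:=\{\phi<0\}\,.
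\end{equation}
The function $\phi$ is smooth on $\{r>0\}$. Away from the poles of $S^2$, its zero set consists of the graph $\theta=\eps u$ and of the image of this graph under the isometry $\theta\mapsto\theta+\pi$.

Let $v(p):=V(p,u(p))$, and let $\nabla^S$, $\dv^S$ refer to the sphere of radius $\rho$. Computing with \eqref{eq:metric}, the area of the graph is a constant multiple of
\[
\int J\,(rh)^{m+1}\,dt\,dr\,d\omega\,,\qquad J:=\Big(e^{2\beta v}\big(1+\beta|\nabla^Su|^2\big)+\beta r^2\big(h^{-2}u_t^2+u_r^2\big)\Big)^{1/2}.
\]
We divide the Euler--Lagrange equation by $\beta$. The weight $\sin^2\omega$ turns the derivative in $\omega$ into a divergence on $S^3$. We find that $\{\phi=0\}$ is minimal if and only if
\begin{equation}\label{eq:main}
\cQ_Vu=V'(p,u)\qquad\text{on }\M\,,
\end{equation}
where
\[
\cQ_Vu:=\frac{Je^{-2\beta v}}{1+\beta|\nabla^Su|^2}\left[\frac{r^2}{h^2}\,\partial_t\frac{u_t}{J}+\frac1{(rh)^{m+1}}\,\partial_r\frac{(rh)^{m+1}r^2u_r}{J}+\dv^S\frac{e^{2\beta v}\nabla^Su}{J}\right].
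\]
We only need the following two features of this operator.
\begin{enumerate}
\item[(Q1)] $\cQ_Vu=A^{ij}\nabla_i\nabla_ju+B^i\nabla_iu$, where $A$ and $B$ are smooth functions of $(p,v,\nabla v,\nabla u)$ with no explicit dependence on $t$. On bounded sets of $(v,\nabla v,\nabla u)$ they differ from the coefficients of $L_0$ by $O(\eps)$ in every $C^k$ norm, uniformly on $\M$.
\item[(Q2)] $\cQ_Vu$ depends on $V$ only through the function $v=V(\cdot,u)$.
\end{enumerate}
We call $(u,V)$ a \emph{$\Lambda$-pair} if $V$ is a slow potential and $u$ is a smooth zonal solution of \eqref{eq:main} with $|u|\le3$ and $\|u\|_{C^3(\M)}\le\Lambda$.

\begin{theorem}\label{thm:geom}
Let $(u,V)$ be a $\Lambda$-pair, with $\eps$ small enough depending on $m$ and $\Lambda$. Then $(X,\sfd,\Hm^{m+4})$ is an $\RCD(0,m+4)$ space, $E$ is a global perimeter minimizer, and properties (i) and (ii) of Theorem \ref{thm:main} hold, with the axis as the curve in (ii). The minimality and property (i) also hold for $E\times\R^k\subset X\times\R^k$.
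\end{theorem}

\begin{proof}
The first two steps concern the ambient space and the last two concern the set $E$.
\medskip

\textbf{Step 1. The Ricci curvature.}\\
Let $\nabla^H$ denote derivatives along $r\partial_t$ and $r\partial_r$. Away from the poles of $S^2$, the Hessian $\nabla^S\nabla^S\psi$ equals $V''$ in the unit $\theta$-direction, up to terms of size $O(\eps)$. From \eqref{eq:slow} we get
\begin{equation}\label{eq:psi}
|\psi|+|\nabla^S\psi|\le C\eps\,,\qquad|\nabla^S\nabla^S\psi|\le\mu+2\,,\qquad|\nabla^H\psi|+|\nabla\nabla^H\psi|\le C\eps\nu\,.
\end{equation}
We claim that \eqref{eq:metric} has $\Ric\ge0$ for every smooth $\psi$ satisfying \eqref{eq:psi}.

Write $g=g_B+\gamma$, where $g_B=h^2dt^2+dr^2$ and $\gamma$ is the metric of the fibre $S^2\times S^m$. Let $k_i=\frac12\gamma^{-1}\partial_i\gamma$, where $i,j$ are base indices. The horizontal, mixed and vertical parts of $\Ric$ are, respectively,
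\[
\Ric^B_{ij}-\nabla_i\nabla_j\log\sqrt{\det\gamma}-\tr(k_ik_j)\,,\qquad \dv_\gamma k_i-d\tr k_i\,,\qquad \Ric_\gamma-\nabla^ik_i-(\tr k^i)\,k_i\,;
\]
see \cite[Chapter 9]{Besse}. In our case $k_i$ equals $\partial_i\log r-\psi_i$ on $TS^2$ and $\partial_i\log(rh)+2\psi_i/m$ on $TS^m$.

When $\psi=0$, the horizontal part of $r^2\Ric$ is diagonal in the unit $t$- and $r$-directions, with entries
\[
r\sigma'+(m+1)\sigma(1-\sigma)\,,\qquad (m+1)\,r\sigma'+(m-1)\sigma-(m+1)\sigma^2\,.
\]
Both are at least $m\sigma/2$, because $r\sigma'\ge-\sigma/10$ and $\sigma\le1/10$. Since $\det\gamma$ is independent of $\psi$, a general $\psi$ changes the horizontal part of $\Ric$ only by
\[
-2\big(\psi_i\,\partial_j\log h+\psi_j\,\partial_i\log h\big)-(2+4/m)\,\psi_i\psi_j=O(\eps^2\nu^2r^{-2})\,.
\]
So the horizontal part of $r^2\Ric$ is at least $\eps\nu^2$.

The mixed part vanishes on $TS^m$. On $TS^2$ it equals $-d\psi_i-2\big(\partial_i\log h+(1+2/m)\psi_i\big)d\psi$. So the mixed part of $r^2\Ric$ has norm at most $C\eps\nu$.

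Finally, $r^2(\nabla^ik_i+(\tr k^i)k_i)=(m+1)\,\mathrm{Id}+O(\eps)$. The warped product formulas give
\[
r^2\Ric_\gamma\ge\rho^{-2}-4(\mu+2)-C\eps=8m-8-C\eps
\]
on $TS^2$, and a larger lower bound on $TS^m$. So the vertical part of $r^2\Ric$ is at least $1$. The claim follows, since $(C\eps\nu)^2\le\eps\nu^2$ for small $\eps$.
\medskip

\textbf{Step 2. Smooth approximation.}\\
Multiply $\psi$ by $\vartheta(j\sin\omega-1)$ and, for $r<1$, also by $1-\vartheta(\log s-j)$. We have $|\psi|\le C\eps^2\sin^2\omega$ and $|\nabla^S\psi|\le C\eps\sin\omega$, and $1/s\le C\nu$ for $s\ge1$. Hence the resulting smooth function $\psi_j$ still satisfies \eqref{eq:psi}. It vanishes for $r\le r_j$, for some $r_j\to0$.

Next replace $\sigma$ by $\sigma_j=\vartheta(1+\log(r/r_j))\,\sigma$. Replace $h$ by the solution of $rh_j'=-\sigma_jh_j$ which equals $h$ for $r\ge r_j$. We still have $r\sigma_j'\ge-\sigma_j/10$, so the computations of Step 1 give $\Ric\ge0$. Near the axis, the new metric is the product of a line with the cone
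\[
dr^2+\rho^2r^2g_{S^2}+\rho_1^2r^2g_{S^m}\,,\qquad\rho_1\le\rho\,.
\]

To smooth this cone, take a smooth convex function $\lambda$ with $\lambda=3/2$ for $r\le1$, $\lambda=r$ for $r\ge2$ and $\lambda''\le2$. For $r>3/4$ consider
\[
dr^2+\rho^2\lambda^2g_{S^2}+\rho_1^2(2r-\lambda)^2g_{S^m}\,.
\]
On $[1,2]$ its radial Ricci curvature is $\lambda''\big(\frac m{2r-\lambda}-\frac2\lambda\big)$, which is nonnegative because $\lambda\ge r$. Its Ricci curvature is at least $\frac14(\rho^{-2}-1)-2-\frac43m>0$ along $S^2$, and at least $\frac14(m-1)(\rho^{-2}-4)-3>0$ along $S^m$. For $r\le1$ it is the product of a round $S^2$ with the cone over a sphere of radius $2\rho_1<1$. The tip of that cone can be rounded off with nonnegative curvature.

Inserting a small rescaled copy of this cap, we obtain complete smooth manifolds $M_j$ with $\Ric\ge0$ and uniformly Euclidean volume growth. Their metrics converge to $g$ uniformly on $\{r\ge a\}$ for each $a>0$. An arc contained in $\{r\le\sqrt a\}$ can be pushed into $\{r\ge a\}$ at the cost of multiplying its length by $1+o(1)$ and adding $Ca$, as $a\to0$. A curve of bounded length has only $O(a^{-1/2})$ maximal such arcs that reach $\{r<a\}$. Hence the distances converge and $M_j\to X$. In particular $X$ is an $\RCD(0,m+4)$ space.
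\medskip

\textbf{Step 3. A sub-calibration.}\\
On $\{|\phi|\le\rho/2\}$ let $\mathbf n=\nabla\phi/|\nabla\phi|$, computed with respect to $g$. We first show that
\begin{equation}\label{eq:divn}
|r\dv\mathbf n|\le4\rho^{-2}|\phi|\,.
\end{equation}
In the unperturbed case $\eps=0$, we have $r\dv\mathbf n=-\rho^{-1}\tan\alpha$, where $\sin\alpha=\phi/\rho$. The Lipschitz constant of this function along the sphere $S^2$ of radius $\rho$ is at most $\frac43\rho^{-2}$. The function $\psi$ multiplies $\mathbf n$ by $e^\psi$ and leaves the volume form unchanged, so it adds at most $\mu+2+C\eps$ to this constant. The functions $\eps u$ and $h-1$ add $O(\eps)$. The total is less than $2\rho^{-2}$. By \eqref{eq:main}, $\dv\mathbf n=0$ on $\{\phi=0\}$. Each point lies within distance $2|\phi|$ of this set along its sphere, and \eqref{eq:divn} follows.

Let $\mathbf v$ be the normalized projection of $\partial_r$ onto $\mathbf n^\perp$ where $|\phi|\le\rho/4$. Let $\mathbf v=\partial_r$ where $|\phi|\ge\rho/2$, and use a convex interpolation in between. Then $|\mathbf v|\le1$, and $\mathbf v-\partial_r=O(\eps)$ in the scale invariant $C^1$ norm. Hence $r\dv\mathbf v=m+2+O(\eps)\ge m$. Define
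\[
\xi:=\cos\alpha\ \mathbf n+\sin\alpha\ \mathbf v\,,\qquad\alpha:=\max\big\{-\tfrac\pi2,\min\{\tfrac{m\phi}2,\tfrac\pi2\}\big\}\,.
\]
Since $\pi/m\le\rho/4$, the field $\xi$ is locally Lipschitz on $\{r>0\}$, with $|\xi|\le1$ and $\xi=\mathbf n$ on $\{\phi=0\}$.

Where $0<\alpha<\pi/2$ we have $\mathbf v\perp\nabla\alpha$ and $r|\nabla\phi|\le1+C\eps$. By \eqref{eq:divn},
\[
r\dv\xi\ge\sin\alpha\,\big(m-\tfrac m2\,r|\nabla\phi|\big)-320\,\alpha\ge\big(\tfrac25m-160\pi\big)\sin\alpha>0\,.
\]
Where $\alpha=\pi/2$ we have $\xi=\mathbf v$. The case $\phi<0$ is symmetric. Thus $\dv\xi>0$ a.e.\ outside $E$, and $\dv\xi<0$ a.e.\ in $E$.

Now let $E\triangle G\Subset\Omega$. We integrate the divergence of $\vartheta(r/a-1)\,\xi$ against $\chi_G-\chi_E$. The gradient of the cut-off has $L^1(\Omega)$ norm $O(a^{m+2})$. For the same reason, the perimeter of $E$ does not charge the axis. Letting $a\to0$ we obtain
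\begin{equation}\label{eq:strict}
\Per(G;\Omega\cap\{r>0\})\ge\Per(E;\Omega)+\int_{E\triangle G}|\dv\xi|\,.
\end{equation}
So $E$ is a global perimeter minimizer, and every other competitor has strictly larger perimeter.
\medskip

\textbf{Step 4. Approximation by minimizers.}\\
Fix $R>0$. Let $E_j\subset M_j$ minimize the perimeter among the sets which agree with $E\cap\{r>r_j\}$ outside $\{t^2+r^2\le R^2\}$. Let $\Omega=\{t^2+r^2<4R^2\}$. The area of $\{r=r_j\}\cap\Omega$ tends to zero, so $\limsup_j\Per(E_j;\Omega)\le\Per(E;\Omega)$. By compactness and lower semicontinuity, a subsequence converges in $L^1(\Omega)$ to a competitor $G$ with $\Per(G;\Omega\cap\{r>0\})\le\Per(E;\Omega)$. By \eqref{eq:strict}, $G=E$ almost everywhere.

For $X\times\R^k$ one uses the manifolds $M_j\times\R^k$ and the same field $\xi$.
\end{proof}

\section{Non-rectifiability of the singular strata}

The main theorems follow from Theorem \ref{thm:geom} and the next statement, which is proved in Section \ref{sec:fronts}.

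\begin{theorem}\label{thm:scalar}
There is $\Lambda=\Lambda(m)$ such that the following holds for every sufficiently small $\eps>0$. There are a $\Lambda$-pair $(u,V)$, a Cantor set $\cK\subset\R$ and constants $c,R_0>0$ such that
\begin{equation}\label{eq:steep}
\max_{|t-y|\le3r}\ r\,u_t(t,r,\omega_0)\ge c\qquad\text{for all }y\in\cK\text{ and }0<r\le R_0\,.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:strata}]
Let $m=N-k-4$, with $k=0$ for Theorem \ref{thm:main}. Let $X$ and $E$ be associated with the pair of Theorem \ref{thm:scalar}, and view $\cK$ as a subset of the axis. The axis is contained in $\partial E$. By Theorem \ref{thm:geom}, only the statements about splitting remain to be proved.
\medskip

\textbf{Step 1. Blow-ups along $\cK$.}\\
Let $x_i\in\cK$ and $r_i\downarrow0$. After passing to a subsequence, $u(x_i+r_it,r_ir,\omega)$ converges in $C^2_{\rm loc}(\M)$ to a function $u_\infty$. By \eqref{eq:steep}, $u_\infty$ is not independent of $t$.

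Since $\nu(r)\to0$, we may also assume that the rescaled potentials converge locally uniformly to a function of $z$ alone. Then the rescaled metrics converge locally uniformly on $\{r>0\}$ to $dt^2+dr^2+r^2\gamma_\infty$. Here $\gamma_\infty$ is a metric on $Z=S^2\times S^m$ which is $O(\eps)$-close to $\rho^2(g_{S^2}+g_{S^m})$. Pushing curves away from the axis as before, we see that the rescaled spaces converge to $\R\times C(Z)$. The rescaled sets converge to
\[
F=\{\sin\omega\,\sin(\theta-\eps u_\infty)<0\}\,.
\]

The diameter of $(Z,\gamma_\infty)$ is less than $\pi$, so no line of $C(Z)$ passes through the vertex. Hence the axis is the only line of $\R\times C(Z)$ through the base point. If the limit split off a line, then $F$ would be a union of lines parallel to the axis, up to a null set. This would force $u_\infty$ to be independent of $t$. So (iii) holds, and Theorem \ref{thm:main} is proved.
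\medskip

\textbf{Step 2. Products.}\\
Consider $E'=E\times\R^k\subset X\times\R^k$. Its blow-ups with base points in $\cK\times\R^k$ have the form $F\times\R^k\subset\R^{k+1}\times C(Z)$. All lines through the base point lie in the factor $\R^{k+1}$, and $F\times\R^k$ is not invariant under this factor. So no such blow-up splits off $\R^{k+1}$. Since the base points are allowed to move, a compactness argument gives $\eta>0$ with
\[
\cK\times\R^k\subset\cS^{E'}_{k,\eta}\subset\cS^{E'}_k\,.
\]

A $\sigma$-finite set can meet only countably many of the disjoint planes $\{y\}\times\R^k$ in positive $\Hm^k$ measure. This proves (a). Next take any $n$ points $y\in\cK$. For small $r$, the $r$-neighbourhoods of the unit discs in the corresponding planes are disjoint, and each has measure at least $c'r^{N-k}$. Since $n$ is arbitrary, (b) follows.
\end{proof}

\section{Splitting of fronts}\label{sec:fronts}

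This section contains the proof of Theorem \ref{thm:scalar}. The constants are chosen in the following order: first $\delta$, then $\kappa_*$ and $\eta_*$, then the splitting path, then $d$ and $\kappa$, then $\Lambda$, and finally $\eps$.

\subsection{Paths of potentials}

A zero of a smooth function $f$ is a \emph{well} if $f'>0$ there, and a \emph{peak} if $f'<-2m-1$ there. A pair $(f,[a,c])$ is \emph{regular} if $a<c$ are wells and every zero of $f$ in $[a,c]$ is a well or a peak.

Fix an even cut-off $\zeta$ with values in $[0,1]$, equal to $1$ on $[-2,2]$, supported in $(-3,3)$, and with $|\zeta'|,|\zeta''|\le10$. If $|f|\le1$ and $|f'|<7m$, we set
\[
V[f](z):=\zeta(z)\int_0^zf\,.
\]
Then $V[f]'=f$ on $[-2,2]$, and $V[f]$ and its first two derivatives are bounded by $\mu$.

Let $\delta=\delta(m)>0$ be small, as specified in Lemma \ref{lem:middle}. Choose a smooth, odd, $2$-periodic function $\fI$ with $|\fI'|\le3m$ and
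\[
-\delta\le\fI<0\ \text{ on }(0,1)\,,\qquad\fI(z)=-3mz\ \text{ near }0\,,\qquad\fI(z)=\delta(z-1)\ \text{ on }[\tfrac12,1]\,.
\]
Put $\fII(z):=\frac12\fI(2z-1)$. In $[-1,1]$, the function $\fI$ has wells $\pm1$ and a peak $0$. The function $\fII$ has wells $-1,0,1$ and peaks $\pm\frac12$.

We use three smooth paths $(f_\tau,[a_\tau,c_\tau])$, $\tau\in[0,1]$. The two \emph{rescaling paths} are
\[
f_\tau(z)=\lambda_\tau\,\fI\Big(\frac{z-z_\tau}{\lambda_\tau}\Big)\,,\quad [a_\tau,c_\tau]=[z_\tau-\lambda_\tau,z_\tau+\lambda_\tau]\,,\quad\lambda_\tau=\frac{1+\tau}2\,,\quad z_\tau=\pm\frac{1-\tau}2\,.
\]
They consist of regular pairs, and lead from $(\fII,[0,1])$ and $(\fII,[-1,0])$ to $(\fI,[-1,1])$.

The \emph{splitting path} leads from $\fI$ to $\fII$, with $[a_\tau,c_\tau]=[-1,1]$. Given $\eta_*>0$, we require that:
\begin{itemize}
\item each $f_\tau$ is odd and $2$-periodic, with $|f_\tau|\le1$, $|f_\tau'|<7m$ and $f_\tau=\fI$ on $[\frac34,1]$;
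\item $|f_\tau-\fI|\le\eta_*/2$ for $\tau\le\frac12$;
\item for $\tau\ge\frac12$ the pair is regular with wells $-1,0,1$, and $f_\tau(z)=\delta z$ in a fixed neighbourhood of $0$.
\end{itemize}
To construct it, fix $p\in(0,\frac12]$. Consider the functions which satisfy the first condition, equal $\delta z$ near $0$, and have a peak at $p$ as their only zero in $(0,1)$. They form a non-empty convex set, and $p$ can be moved by reparametrizing $z$. So the union of these sets over $p$ is path connected, and it contains $\fII$. For small $p$ it contains a function within $12mp$ of $\fI$, obtained by changing $\fI$ on $(-2p,2p)$ modulo $2$. We join $\fI$ to this function by a segment, and continue to $\fII$ inside the union.

In all three paths, $a_\tau$ and $c_\tau$ are affine in $\tau$. Each of the wells $b_\tau$ listed above satisfies
\begin{equation}\label{eq:well}
f_\tau(b_\tau+w)=\delta w\qquad\text{for }|w|\le d\,,
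\end{equation}
for some $d\in(0,\frac14]$. We may take $d=\frac14$ for the wells $a_\tau$ and $c_\tau$, and for all the wells of $\fII$.

Given a small $r_1>0$, let $s_1=\log(1/r_1)$ and
\begin{equation}\label{eq:tau}
\tau(r):=\vartheta(\log s-\log s_1)\ \text{ for }r<1\,,\qquad\tau(r):=0\ \text{ for }r\ge1\,.
\end{equation}
Thus $\tau=0$ for $r\ge r_1$, $\tau=1$ for small $r$, and $|(r\partial_r)^j\tau|\le C_j/s$ for $j\ge1$ and $r<1$. A \emph{path potential} is either $V[f_{\tau(r)}]$ for one of the three paths, or one of $V[\fI]$ and $V[\fII]$. Path potentials do not depend on $t$.

\subsection{Monotone solutions}

\begin{lemma}[Dirichlet problem]\label{lem:Dir}
There are constants $\Lambda_0,\Lambda_1$ such that the following holds for small $\eps$. Let $V$ be a path potential. Let $\varphi$ be a zonal function on $\{r=r_0\}$ which is non-decreasing in $t$, with $|\varphi|\le3$ and $\|\varphi\|_{C^3}\le\Lambda_0$. Then \eqref{eq:main} has a unique zonal solution on $\{r\le r_0\}$ with boundary value $\varphi$, $|u|\le3$ and $\|u\|_{C^{2,1/2}}\le\Lambda_1$. It is non-decreasing in $t$, and $\|u\|_{C^6(\{r\le r_0/2\})}\le\Lambda_0$.
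\end{lemma}

We call these functions, and their locally uniform limits and restrictions to sets $\{r\le r_0'\}$, \emph{monotone solutions}.

\begin{proof}
Consider the zonal functions $\bar u$ with $|\bar u|\le3$ and $\|\bar u\|_{C^{1,1/2}}\le\Lambda_2$. They form a convex set which is compact in $C^1_{\rm loc}$. Freezing the coefficients in (Q1) at $\bar u$ gives an admissible operator $L$, if $\eps$ is small depending on $\Lambda_2$. Let $u$ be the bounded solution of
\[
Lu-\mu u=V'(\bar u)-\mu\bar u\,,\qquad u=\varphi\ \text{ on }\{r=r_0\}\,.
\]
The function $z\mapsto V'(z)-\mu z$ is non-increasing and equals $\mp3\mu$ at $z=\pm3$. Hence $|u|\le3$. The $W^{2,p}$ estimates up to the boundary bound $\|u\|_{C^{1,1/2}}$ in terms of $m$ and $\Lambda_0$ only, and we take this bound as $\Lambda_2$. The Schauder--Tychonoff theorem gives a fixed point, and the Schauder estimates give $\Lambda_1$. The interior estimates use only $|u|\le3$ and the bounds on $V$. They determine $\Lambda_0$, which we take large enough to allow the datum $\tanh(t/r_0)$.

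By (Q1), the difference $w$ of two such solutions for the same potential satisfies
\begin{equation}\label{eq:diff}
Lw=qw\,,\qquad L\text{ admissible}\,,\quad|q|\le\mu+1\,.
\end{equation}
Uniqueness follows from Lemma \ref{lem:MP}. So does monotonicity, by comparing $u$ with its translates in $t$.
\end{proof}

By (Q1), a monotone solution satisfies
\begin{equation}\label{eq:lin}
Lu=V'(u)\,,\qquad L'u_t=q\,u_t\,,\qquad|q-V''(u)|\le C\eps\,,
\end{equation}
where $L$ and $L'$ are $C\eps$-close to $L_0$.

We say that $x\in\R$ is \emph{captured} by a well $b$ if $u\to b$ as $r\to0$, uniformly in $\omega$ and in $t$ near $x$. If no well captures $x$, we call it \emph{free}. Each well captures an open set, which is an interval by monotonicity. With an absolute constant $C_0$, put
\[
\ell=\ell(d):=2+C_0(\delta d)^{-1/10}\,,\qquad I(x,r):=[x-\ell r,x+\ell r]\times\{r\}\times S^3\,.
\]

\begin{lemma}[Capture]\label{lem:capture}
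Let $u$ be a monotone solution on $\{r\le r_0\}$, with $r_0<1$, and let $r_1$ in \eqref{eq:tau} be small depending on the path and on $d$. Let $b(r)=b_{\tau(r)}$ be a well satisfying \eqref{eq:well} for all $r\le r_0$. If $|u-b|\le d$ on $I(x,r_0)$, then
\[
|u-b|\le C/s\qquad\text{on }\{|t-x|\le r_0\,,\ r\le r_0^2\}\,,
\]
where $C$ depends only on the path. In particular, $x$ is captured.
\end{lemma}

\begin{proof}
Let $w=u-b$, and let $L$ be as in \eqref{eq:lin}. We have $|Lb|\le C/s$, and $Lb=0$ for $r\ge r_1$. So we may assume that $|Lb|\le\delta d/2$.

Set $\Psi=y^{10}$, where $y=(|t-x|-2r_0)_+/r$. Then $L_0\Psi=90y^8-10(m-8)y^{10}$. Hence $L\Psi\le-\mu\Psi+C_1$, with $C_1$ absolute. Let $\lambda=\delta d/(2C_1)$ and $w_1=w-d-\lambda\Psi$. We choose $C_0$ so that $\lambda(\ell-2)^{10}\ge4$; then $w_1\le0$ on $\{r=r_0\}$.

Where $w_1>0$, the bound $|V''|\le\mu$ gives $V'(u)\ge\delta d-\mu(w-d)$. Therefore
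\[
Lw_1\ge\delta d-\mu(w_1+\lambda\Psi)-\tfrac12\delta d+\lambda\mu\Psi-\lambda C_1=-\mu w_1\,.
\]
By Lemma \ref{lem:MP}, $w_1\le0$. Arguing in the same way for $-w$, we get $|w|\le d$ on $\{|t-x|\le2r_0,\ r\le r_0\}$. In this region $Lw=\delta w-Lb$.

Let $|t-x|\le r_0$ and $r\le r_0^2$. The hyperbolic disc of radius $s/2$ centred at $(t,r)$ lies in this region, and $|Lb|\le C/s$ on it. Let $\varrho$ be the hyperbolic distance from its centre. Choose $\gamma>0$ so small that $L\cosh(\gamma\varrho)\le\delta\cosh(\gamma\varrho)$. Comparing $\pm w$ with
\[
\frac C{\delta s}+d\,\frac{\cosh(\gamma\varrho)}{\cosh(\gamma s/2)}
\]
gives the estimate.
\end{proof}

\begin{lemma}[The middle well]\label{lem:middle}
If $\delta=\delta(m)$ is small, the following holds for small $\eps$. Let $u$ be a monotone solution whose potential equals $V[\fII]$ for small $r$. If $t_-<t_+$ are captured by $-1$ and $1$ respectively, then some point of $(t_-,t_+)$ is captured by $0$.
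\end{lemma}

\begin{proof}
First let $U$ solve $L_0U=V[\fII]'(U)$ on $\M$, with $|U|\le3$. By Lemma \ref{lem:sym}, $U=U(t,r)$. We have $|L_0U|\le31\delta$, and hence $|\nabla U|\le C(m)$.

For $|y|\le1/\delta$, let $w=U(t+y,r)-U(t,r)$. Then $|L_0w|\le62\delta$, and $|w|\le C\delta$ on $\{r=\delta^{-2}\}$. Since $L_0\log(1/r)=-(m+2)$, Lemma \ref{lem:MP} gives $|w|\le C\delta+\delta\log(\delta^{-2}/r)$ for $r\le\delta^{-2}$. We fix $\delta$ so small that this bound is at most $\frac18$ for $r=1$, and that $\ell(\frac14)\le1/\delta$. Then $U(0,1)=0$ implies $|U|\le\frac18$ on $I(0,1)$, where $d=\frac14$.

By compactness, the following holds when $\eps$ is small. If $u(x,r,\omega_0)=0$ and $r$ is small enough, then $|u|\le\frac14$ on $I(x,r)$. For every small $r$ there is such an $x\in(t_-,t_+)$, and Lemma \ref{lem:capture} shows that it is captured by $0$.
\end{proof}

\subsection{Steepness at free points}

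We measure the steepness of $u$ by
\[
D(x,r):=r\,u_t(x,r,\omega_0)\,.
\]
By the Harnack inequality there is $c_1=c_1(m)\in(0,1)$ with the following property. If $v>0$ solves $L_0v=qv$ on $\M$ with $|q|\le\mu$, then $v\ge c_1v(0,1,\omega_0)$ on $\{|t|\le\pi/2,\ r=1\}$. Set $T:=\log(4/c_1)$. Again by the Harnack inequality, there is $H=H(m)>1$ such that monotone solutions on $\{r\le2r_0\}$ satisfy
\begin{equation}\label{eq:Harnack}
D(x,r)\ge D(x,r_0)/H\qquad\text{for }e^{-T}r_0\le r\le r_0\,.
\end{equation}

Let $(f,[a,c])$ be regular, let $d>0$ and let $\kappa\le1/\ell(d)$. We say that a smooth function $u$ is \emph{$\kappa$-controlled} at $(x,r_0)$ if the following two conditions hold on the box $\{|t-x|\le r_0/\kappa,\ \kappa r_0\le r\le r_0/\kappa\}$:
\begin{enumerate}
\item[(C1)] $u_t\ge0$, $\ a-\kappa\le u\le c+\kappa\ $ and $\ |L_0u-f(u)|\le\kappa$;
\item[(C2)] $\sup_{I(x,r)}|u-b|\ge d/2$ for every well $b\in[a,c]$ of $f$ and every $r\in[\kappa r_0,r_0]$.
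\end{enumerate}
It is \emph{strongly $\kappa$-controlled} if, on the same box, we also have:
\begin{enumerate}
\item[(C3)] $Lu_t=qu_t$, where $L$ is $\kappa$-close to $L_0$ and $|q-f'(u)|\le\kappa$.
\end{enumerate}

\begin{lemma}[Steepening]\label{lem:steep}
\begin{enumerate}[(a)]
\item Let $\mathcal F$ be a family of regular pairs with $|f'|\le\mu$, compact in the smooth topology, and let $d>0$. There is $\kappa>0$ with the following property. If $u$ is strongly $\kappa$-controlled at $(x,r_0)$ for a pair in $\mathcal F$, and $D(x,r_0)\le\kappa$, then $D(x,e^{-T}r_0)\ge3D(x,r_0)$.
\item Let $\kappa_*$ be the constant in (a) for the single pair $(\fI,[-1,1])$ and $d=\frac14$. There is $\eta_*\in(0,\kappa_*]$ with the following property. If $u$ is $\eta_*$-controlled at $(x,r_0)$ for this pair, and $\kappa_*/H\le D(x,r_0)\le\kappa_*$, then $D(x,e^{-T}r_0)\ge2D(x,r_0)$.
\end{enumerate}
\end{lemma}

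\begin{proof}
We may assume that $(x,r_0)=(0,1)$.
\medskip

\textbf{Step 1. Identification of the limit.}\\
Suppose that (a) fails for a sequence $u_j$ with $\kappa_j\to0$. Then $D_j(0,1)>0$. A subsequence converges in $C^1_{\rm loc}$ to a solution of $L_0u=f(u)$ on $\M$, with $a\le u\le c$ and $(f,[a,c])\in\mathcal F$. We have $u_t\ge0$ and $u_t(0,1,\omega_0)=0$, so $u_t\equiv0$ by the strong maximum principle. By Lemma \ref{lem:sym}, $u=U(\log r)$, where
\[
U''+(m+2)U'=f(U)\,.
\]
The energy $\frac12U'^2-\int_0^Uf$ is bounded and has derivative $-(m+2)U'^2$. Hence $U$ converges at $-\infty$ to a zero $z_0$ of $f$. By (C2), $z_0$ is not a well, so it is a peak. A peak is an asymptotically stable equilibrium of this ODE, so no other solution converges to it at $-\infty$. Thus $u\equiv z_0$.
\medskip

\textbf{Step 2. Growth of the derivative.}\\
By (C3) and the Harnack inequality, a subsequence of $\partial_tu_j/\partial_tu_j(0,1,\omega_0)$ converges locally uniformly to a positive solution of $L_0v=f'(z_0)v$, with $v(0,1,\omega_0)=1$. Note that
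\[
L_0(r^{-2}\cos t)=-(2m+r^2)\,r^{-2}\cos t\,.
\]
Since $f'(z_0)<-2m-1$, the function $w=c_1r^{-2}\cos t-v$ satisfies $L_0w\ge-(2m+1)w$ on $\{|t|<\pi/2,\ r<1\}$. It is non-positive on the boundary, so $w\le0$ by Lemma \ref{lem:MP}. Therefore
\[
\lim_j\frac{D_j(0,e^{-T})}{D_j(0,1)}=e^{-T}v(0,e^{-T},\omega_0)\ge c_1e^T=4\,.
\]
This contradiction proves (a).
\medskip

\textbf{Step 3. Proof of (b).}\\
Suppose that (b) fails along a sequence with $\eta_j\to0$. A $C^1_{\rm loc}$ limit solves $L_0u=\fI(u)$ on $\M$ and is strongly $\kappa_*$-controlled at $(0,1)$. It satisfies $0<D(0,1)\le\kappa_*$ and $D(0,e^{-T})\le2D(0,1)$. This contradicts (a).
\end{proof}

Part (b) does not use (C3). This is what will allow us to pass through the birth of the new well, where $f_\tau$ is close to $\fI$ in $C^0$ but not in $C^1$.

We now fix the splitting path using this $\eta_*$, and then fix $d$ in \eqref{eq:well}. Let $\mathcal F$ consist of the two rescaling paths and the part $\tau\ge\frac12$ of the splitting path. Fix $\kappa\le\eta_*$ as in (a) for $\mathcal F$ and $d$. Finally, take $\eps$ so small that the errors in \eqref{eq:lin} are much smaller than $\kappa$.

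Combining (a) with \eqref{eq:Harnack}, a monotone solution which is strongly $\kappa$-controlled at $(x,r)$ satisfies
\begin{equation}\label{eq:iter}
D(x,e^{-T}r)\ge\min\{3D(x,r),\ \kappa/H\}\,.
\end{equation}
The same holds with $\kappa_*$ in place of $\kappa$ for the pair $(\fI,[-1,1])$ and $d=\frac14$.

\begin{lemma}[Free points]\label{lem:free}
Let $u$ be a monotone solution with $u_t\not\equiv0$, whose potential equals $V[f]$ for small $r$, where $(f,[a,c])\in\mathcal F$. Suppose that $a-o(1)\le u\le c+o(1)$ as $r\to0$, uniformly for $t$ in an open interval $\mathcal I$. Then every free point $x\in\mathcal I$ satisfies
\begin{equation}\label{eq:free}
D(x,r)\ge\kappa/H^2\qquad\text{for all sufficiently small }r\,,
\end{equation}
and the free points of $\mathcal I$ form a set with empty interior.
\end{lemma}

\begin{proof}
For small $r$ the solution is strongly $\kappa$-controlled at $(x,r)$. Indeed, (C1) and (C3) follow from \eqref{eq:lin}, and if (C2) failed then $x$ would be captured by Lemma \ref{lem:capture}. We have $D>0$ by the strong maximum principle. So \eqref{eq:free} follows by iterating \eqref{eq:iter} and using \eqref{eq:Harnack}.

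Since $|u|\le3$, we have $\int_{\mathcal I}D(x,r)\,dx\le6r$. By Fatou's lemma, \eqref{eq:free} cannot hold for all $x$ in an interval.
\end{proof}

\subsection{The iteration}

Let $\Lambda$ be a large multiple of $\Lambda_0$, depending only on $m$ and on the cut-offs used below.

\begin{definition}[Front]
Let $(u,V)$ be a $\Lambda$-pair. Let $(f,[a,c])$ be $(\fI,[-1,1])$ (type I), or one of $(\fII,[-1,0])$ and $(\fII,[0,1])$ (type II). A point $x\in\R$ is a \emph{front} of that type and of size $R<1$ if there is a monotone solution $u^0$ on $\{r\le2R\}$, with potential $V[f]$, such that:
\begin{itemize}
\item $(u,V)=(u^0,V[f])$ on $\{|t-x|\le3R,\ r\le R\}$;
\item the points of $[x-3R,x)$ are captured by $a$, and those of $(x,x+3R]$ are captured by $c$;
\item $D(x,r)\ge\kappa/H^2$ for all $r\le R$.
\end{itemize}
\end{definition}

The size of a front can always be decreased. By Lemma \ref{lem:free}, the last condition follows from the first two after decreasing $R$.

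\begin{proposition}[Splitting and rescaling a front]\label{prop:surgery}
Let $x$ be a front of size $R$ of a $\Lambda$-pair $(u,V)$. There is a $\Lambda$-pair $(\tilde u,\tilde V)$, equal to $(u,V)$ outside $\{|t-x|\le2R,\ r\le R/2\}$, with the following properties. If $x$ has type I, the new pair has two distinct fronts of type II in $(x-\frac R2,x+\frac R2)$. If $x$ has type II, it has a front of type I in this interval. Each new front $x'$ satisfies
\begin{equation}\label{eq:newsteep}
r\,\tilde u_t(x',r,\omega_0)\ge\frac\kappa{2H^3}\qquad\text{for all }0<r\le R\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $(f_\tau,[a_\tau,c_\tau])$ be the path starting at the pair associated with $x$, and write $V_\tau=V[f_\tau]$. We will take $r_1$ in \eqref{eq:tau} very small. The constants below may depend on $R$ and $u^0$, but not on $r_1$.
\medskip

\textbf{Step 1. The new fronts.}\\
Let $u^1$ be the monotone solution on $\{r\le R\}$ with potential $V_{\tau(r)}$ which equals $u^0$ on $\{r=R\}$. The two potentials agree for $r\ge r_1$. By \eqref{eq:diff} and Lemma \ref{lem:MP},
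\begin{equation}\label{eq:close}
|u^1-u^0|\le6\,(r_1/r)^{10}\qquad\text{for }r_1\le r\le R\,.
\end{equation}

Fix $\eta\in(0,R/2]$. All points of $[x-3R,x-\eta]$ are captured by $a_0$ for $u^0$. So there is $r_0$ such that $|u^0-a_0|\le d/2$ on $I(t,r_0)$ for all these $t$. By \eqref{eq:close}, for small $r_1$ we can apply Lemma \ref{lem:capture} to both solutions. It gives
\begin{equation}\label{eq:sides}
|u^0-a_0|+|u^1-a_{\tau(r)}|\le C/s\qquad\text{for }t\in[x-3R,x-\eta]\,,\ r\le r_0^2\,.
\end{equation}
The same holds on $[x+\eta,x+3R]$ with $c$ in place of $a$.

By Lemma \ref{lem:free}, two consecutive intervals of captured points of $u^1$ in $[x-\eta,x+\eta]$ are separated by exactly one free point. For a rescaling path there are two such intervals, and we get one point $x'$. For the splitting path there are three by Lemma \ref{lem:middle}, and we get two distinct points $x'$. Since $\eta$ was arbitrary, $x'\to x$ as $r_1\to0$. From now on we use \eqref{eq:sides} with $\eta=R/2$.
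\medskip

\textbf{Step 2. Steepness at all scales.}\\
In this step $D$ refers to $u^1$. By \eqref{eq:sides} and monotonicity,
\[
a_{\tau(r)}-C/s\le u^1\le c_{\tau(r)}+C/s\qquad\text{for }|t-x|\le R\,,\ r\le r_0^2\,.
\]
On each box in the definition of $\kappa$-control, the oscillation of $\tau$ is at most $C/s_1$. So we can fix $r_2\le R/4$, independent of $r_1$, such that the following statements hold for all $r\le r_2$ and all small $r_1$.
\begin{enumerate}[(1)]
\item Along a rescaling path, and along the splitting path when $\tau(r)\ge\frac12$, the solution $u^1$ is strongly $\kappa$-controlled at $(x',r)$ for the pair with parameter $\tau(r)$.
\item Along the splitting path, when $\tau(r)\le\frac12$, it is $\eta_*$-controlled at $(x',r)$ for $(\fI,[-1,1])$ and $d=\frac14$. If $r\ge r_1/\kappa_*$, it is also strongly $\kappa_*$-controlled.
\end{enumerate}
Conditions (C1) and (C3) follow from \eqref{eq:lin} and the properties of the paths. As for (C2), each well involved persists at all smaller scales. If (C2) failed, Lemma \ref{lem:capture} would show that $x'$ is captured, whereas $x'$ is free.

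Put $D_i=D(x',e^{-iT}r_2)$. By \eqref{eq:close} and $x'\to x$, we have $D_0\ge\kappa/(2H^2)$ for small $r_1$. For a rescaling path, \eqref{eq:iter} gives $D_i\ge\kappa/(2H^2)$ for all $i$.

For the splitting path there are three ranges of scales. As long as $e^{-iT}r_2\ge r_1/\kappa_*$, we have $D_{i+1}\ge\min\{3D_i,\kappa_*/H\}$. The number of these steps tends to infinity as $r_1\to0$, so at the end of this range $D_i\ge\kappa_*/H$. By Lemma \ref{lem:steep}(b) and \eqref{eq:Harnack}, this bound persists while $\tau\le\frac12$. After that, \eqref{eq:iter} gives $D_i\ge\kappa/H$.

In all cases, \eqref{eq:Harnack} yields
\begin{equation}\label{eq:u1steep}
D(x',r)\ge\kappa/(2H^3)\qquad\text{for all }r\le r_2\,.
\end{equation}

\textbf{Step 3. Gluing.}\\
Let $\chi(t)=1-\vartheta(|t-x|/R-1)$ and $\chi_1(r)=1-\vartheta(4r/R-1)$. On $\{|t-x|\le3R,\ r\le R\}$ define
\[
\tilde u:=u^0+\chi\chi_1\,(u^1-u^0)\,,\qquad W:=V_{\chi(t)\tau(r)}\,,\qquad\mathcal E:=\cQ_W\tilde u-W'(\cdot,\tilde u)\,.
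\]
Then $|\tilde u|\le3$ and $\|\tilde u\|_{C^3}\le\Lambda$. The derivatives of $W$ along $\M$ vanish for $r\ge r_1$, and they are $O(1/s)$ for $r\le r_1$. The error $\mathcal E$ vanishes wherever $\chi\chi_1$ is locally equal to $0$ or to $1$. We claim that
\begin{equation}\label{eq:error}
\sup\ \nu^{-1}\big(|\mathcal E|+|\nabla\mathcal E|+|\nabla^2\mathcal E|\big)\to0\qquad\text{as }r_1\to0\,.
\end{equation}

For $r\ge\sqrt{r_1}$ we have $W=V_0$. By \eqref{eq:close} and the Schauder estimates, $\tilde u-u^0=O(r_1^5)$ in $C^4$. So $\mathcal E=O(r_1^5)$ in $C^2$, while $\nu\ge s_1^{-3/4}/C$ in this range.

For $r\le\sqrt{r_1}$ we only need to consider $R\le|t-x|\le2R$, say with $t<x$. Since $a_\tau$ is affine in $\tau$,
\[
\tilde u-a_{\chi\tau}=(1-\chi)(u^0-a_0)+\chi\,(u^1-a_\tau)\,.
\]
By \eqref{eq:sides} and the Schauder estimates, this is $O(1/s)$ in $C^4$. The derivatives of $a_{\chi\tau}$ are also $O(1/s)$, and $W'(\cdot,a_{\chi\tau})=0$. By (Q1), $\mathcal E=O(1/s)$ in $C^2$. Since $1/s=o(\nu)$, this proves \eqref{eq:error}.

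Choose a smooth $\varphi$ supported in $(-1,1)$, with $\varphi(0)=0$ and $\varphi'(0)=1$. Set
\[
\tilde V(p,z):=W(p,z)+\mathcal E(p)\,\varphi\big(z-\tilde u(p)\big)\,.
\]
Along $z=\tilde u$ we have $\tilde V=W$ and $\tilde V'=W'+\mathcal E$. By (Q2), $\tilde u$ solves \eqref{eq:main} with potential $\tilde V$. By \eqref{eq:error}, $\tilde V$ satisfies \eqref{eq:slow} when $r_1$ is small. Extending by $(u,V)$, we obtain a $\Lambda$-pair.

On $\{|t-x|<R,\ r<R/4\}$ this pair equals $(u^1,V_{\tau(r)})$. So the points $x'$ are fronts of the required type, and \eqref{eq:newsteep} for $r\le r_2$ is \eqref{eq:u1steep}. For $r_2\le r\le R$ it follows from $D(x,r)\ge\kappa/H^2$ for $u^0$, because $\tilde u\to u^0$ in $C^1$ and $x'\to x$ as $r_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
We construct one front and then apply Proposition \ref{prop:surgery} repeatedly.
\medskip

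\textbf{Step 1. The first front.}\\
Let $u_j$ be the monotone solution on $\{r\le j\}$ with potential $V[\fI]$ and boundary value $\tanh(t/j)$. By uniqueness it is odd in $t$. Comparison with the constant solutions $\pm1$ gives $|u_j|\le1$.

We have $D_j(0,j)=1$. The $C^{2,1/2}$ bound up to the boundary and the Harnack inequality give a positive lower bound for $D_j(0,\kappa j/2)$, independent of $j$. Since $u_j(0,r,\omega)=0$, the solution is strongly $\kappa$-controlled at $(0,r)$ for all $r\le\kappa j/2$. By \eqref{eq:iter} and \eqref{eq:Harnack}, $D_j(0,r)$ is bounded below for these $r$, uniformly in $j$.

A subsequence therefore converges to a monotone solution $u^0$ on all of $\M$ which is odd in $t$, with $|u^0|\le1$ and $u^0_t\not\equiv0$. By Lemma \ref{lem:free}, its captured points are dense. By oddness and monotonicity, every $t>0$ is then captured by $1$ and every $t<0$ by $-1$. So $0$ is a front of type I of the $\Lambda$-pair $(u^0,V[\fI])$. Let $R_0$ be its size.
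\medskip

\textbf{Step 2. The Cantor set.}\\
We apply Proposition \ref{prop:surgery} to this front, then to each of the new fronts, and so on. To a front $x$ of size $R$ we attach the interval $[x-3R,x+3R]$. Each new front is given a size at most one quarter of the size of its parent. We take it so small that the intervals of a given generation are pairwise disjoint, each contained in the interval of its parent. In particular, operations on different fronts of the same generation do not interfere.

Each compact subset of $\M$ is modified only finitely many times, so the pairs converge to a $\Lambda$-pair $(u,V)$. Let $\cK$ be the set of points which lie in an interval of every generation. The types alternate, so the number of intervals doubles every two generations. Hence $\cK$ is a Cantor set.

Let $y\in\cK$, and let $x_j$ and $R_j$ be the fronts and sizes of the intervals containing it. Given $0<r\le R_0$, choose $j$ with $R_{j+1}<r\le R_j$. The operations following the one at $x_j$ do not change the solution near $(x_{j+1},r)$. So \eqref{eq:newsteep} gives
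\[
r\,u_t(x_{j+1},r,\omega_0)\ge\frac\kappa{2H^3}\,.
\]
Since $|x_{j+1}-y|\le3R_{j+1}\le3r$, this proves \eqref{eq:steep}.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ABS} L. Ambrosio, E. Bru\`e, D. Semola, \emph{Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019).

\bibitem{BW} A. Bellati, K.-H. Wang, \emph{Quantitative volume estimate on singular sets of one-phase free boundary problems in Ricci limit spaces}, arXiv:2610.20986.

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{CC} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem{CJN} J. Cheeger, W. Jiang, A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

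\bibitem{ChN} J. Cheeger, A. Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. 191 (2013).

\bibitem{CoN1} T. H. Colding, A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).

\bibitem{CoN2} T. H. Colding, A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23 (2013).

\bibitem{Mixed} \emph{Counterexamples to Naber's conjecture on dimension estimates for sets of mixed tangent cones}, preprint, arXiv:2612.10589.

\bibitem{CF} A. Cucinotta, F. Fiorani, \emph{On the dimension of the singular set of perimeter minimizers in spaces with a two-sided bound on the Ricci curvature}, arXiv:2405.05775.

\bibitem{DPG} G. De Philippis, N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).

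\bibitem{DPP} G. De Philippis, E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova 121 (2009).

\bibitem{Ding} Q. Ding, \emph{Area-minimizing hypersurfaces in manifolds of Ricci curvature bounded below}, J. Reine Angew. Math. 798 (2023).

\bibitem{DJX} Q. Ding, J. Jost, Y. L. Xin, \emph{Existence and non-existence of area-minimizing hypersurfaces in manifolds of non-negative Ricci curvature}, Amer. J. Math. 138 (2016).

\bibitem{FMS} F. Fiorani, A. Mondino, D. Semola, \emph{Monotonicity formula and stratification of the singular set of perimeter minimizers in RCD spaces}, Comment. Math. Helv. (2025), doi:10.4171/CMH/598; arXiv:2307.06205.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HS} A. Halavati, L. Spolaor, \emph{On cylindrical singularities of minimal hypersurfaces}, arXiv:2610.10754.

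\bibitem{Lawlor} G. R. Lawlor, \emph{A sufficient criterion for a cone to be area-minimizing}, Mem. Amer. Math. Soc. 91 (1991), no. 446.

\bibitem{Liu} Z. Liu, \emph{On Simon's area-minimizing hypersurfaces with fractal singular sets}, arXiv:2609.31615.

\bibitem{MS} A. Mondino, D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.

\bibitem{Morgan} F. Morgan, \emph{Area-minimizing surfaces in cones}, Comm. Anal. Geom. 10 (2002).

\bibitem{NV} A. Naber, D. Valtorta, \emph{The singular structure and regularity of stationary varifolds}, J. Eur. Math. Soc. 22 (2020); arXiv:1505.03428.

\bibitem{Simon} L. Simon, \emph{Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$}, Ann. of Math. 197 (2023).

\end{thebibliography}
}
\end{document}
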